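\documentclass[leqno,12pt]{amsart}

\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[colorlinks=true,urlcolor=blue,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\Osc}{\mathrm{Osc}}
\newcommand{\ave}[1]{\langle #1\rangle}

\begin{document}

\title[Schatten--Lorentz bounds with matrix weights]{A direct proof of the
Schatten--Lorentz bounds for commutators with matrix weights}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $T$ be a non-degenerate Calder\'on--Zygmund operator on a space of
homogeneous type and $W$ a matrix $A_2$ weight. Hyt\"onen and Quan have shown
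that $\|[b,T]\|_{S^{p,q}(L^2(W))}$ dominates the oscillation norm
$\|b\|_{\Osc^{p,q}}$ for $p>1$, and is comparable to it for $p$ above an
explicit threshold. We give a short, self-contained proof of this theorem in
its full range. The singular values are estimated directly from the kernel,
by Hilbert--Schmidt approximation and one counting estimate for dyadic cubes.
The dyadic representation theorem, weighted square functions and the theory
of nearly weakly orthogonal sequences are not needed.
\end{abstract}

\maketitle

\section{Introduction}

For a singular integral operator $T$ and a locally integrable function $b$,
the size of the commutator
\[
 [b,T]f:=b\,Tf-T(bf)
\]
reflects the oscillation of $b$. The first result of this kind is the
characterisation of boundedness by Coifman, Rochberg and Weiss \cite{CRW}. The
decay of the singular values on $\R^n$ was described by Janson and Wolff
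\cite{JW} and, on the Schatten--Lorentz scale $S^{p,q}$, by Rochberg and Semmes
\cite{RS}. Scalar $A_2$ weights were brought in by Gong, Li and Wick \cite{GLW}
for the Riesz transforms, and by Hyt\"onen \cite{Hyto} for general operators on
spaces of homogeneous type.

Two recent papers deal with the matrix $A_2$ weights of Treil and Volberg
\cite{TV}. Li, Liang, Shen and Wick \cite{LLSW} obtain Schatten estimates for
the Riesz transforms with a matrix symbol and two weights. Hyt\"onen and Quan
\cite{HQ} take a scalar symbol and one weight, and allow general operators and
spaces. The purpose of this article is to give a simpler proof of their main
theorem, which we state as follows. All terms are defined in
Section~\ref{prelim}.

\begin{theorem}\label{main}
Let $\D$ be a dyadic system on a space of homogeneous type $(X,\rho,\mu)$ of
geometric dimension $\Delta$. Suppose that $W$ is a matrix $A_2$ weight, that
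$T\in\mathscr L(L^2(\mu))$ has a non-degenerate Calder\'on--Zygmund kernel with
parameter $\eta\in(0,1]$, and that $b\in L^1_{\mathrm{loc}}(\mu)$. Then, for
all $q\in(0,\infty]$,
\begin{align}
 \|b\|_{\Osc^{p,q}}&\lesssim\|[b,T]\|_{S^{p,q}(L^2(W))},
 &&1<p<\infty,\label{eq:lower}\\
 \|[b,T]\|_{S^{p,q}(L^2(W))}&\lesssim\|b\|_{\Osc^{p,q}},
 &&\big(\tfrac{\eta}{\Delta}+\tfrac12\big)^{-1}<p<\infty.\label{eq:upper}
\end{align}
Hence the two norms are comparable for
$p>p(\eta):=\max\{1,(\frac\eta\Delta+\frac12)^{-1}\}$.
\end{theorem}

The case $p>1$, $q\geq1$ is \cite[Theorem~1.1]{HQ}; the remaining exponents
come at no extra cost.

The upper bound in \cite{HQ} follows the route of \cite{WZ,Hyto}. The dyadic
representation theorem \cite{HytA2} expands $T$ into random paraproducts and
shifts. Their commutators are estimated with a matrix-weighted square function
inequality, a weighted version of the nearly weakly orthogonal (NWO) sequences
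of \cite{RS}, and interpolation of Schatten classes. The lower bound combines
the NWO estimates with duality and a testing result from \cite{Hyto}. A simpler
method for upper bounds is that of \cite{JW}, recently extended by Hyt\"onen
\cite{HytRough} to the unweighted weak-type estimate at the critical index, but
it is confined to $p>2$.

Our argument treats all exponents at once. We split $X\times X$ into disjoint
Whitney rectangles, one for each dyadic cube, and order them by the local size
of the weighted commutator kernel. To bound the $n$th singular value, we
approximate the kernel on the first $n$ rectangles by kernels of total rank
$O(n)$. The errors have disjoint supports, so they are orthogonal in the
Hilbert--Schmidt class, whatever the weight. On the remaining rectangles we
take absolute values and apply a counting estimate, Lemma~\ref{count}. The same
lemma gives the lower bound. Apart from elementary measure and operator theory,
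we quote only the maximal and Lebesgue differentiation theorems, the reverse
H\"older inequality for scalar weights, and the Marcinkiewicz theorem for
sequences.

Several ingredients come from earlier work. Whitney decompositions of the
kernel appear in \cite{RS,LXY,LLSW}, where they are followed by NWO expansions
that rely on higher smoothness. Controlling localised functions by a maximal
function of exponent below $2$ is the idea behind NWO sequences \cite{RS}; it
is used in product form in \cite{Hyto}, and with the matrix reverse H\"older
inequality in \cite{HQ}. Piecewise approximation of kernels is a classical way
of bounding singular values, developed by Birman and Solomyak \cite{BS}. The
counting of cubes resembles the weak-type estimates for oscillations in
\cite{DS,Frank}, and an interpolation viewpoint on the lower bound is taken in
\cite{HytRough}. Testing on two distant balls and absorbing the variation of
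the kernel is an idea from \cite{HytJac}. The lemmas of Section~\ref{prelim}
are known in substance, and their proofs are included. What we add is the way
these are combined, especially in Propositions~\ref{lowerbound}, \ref{tail}
and~\ref{upperbound}.

Section~\ref{prelim} fixes the setting, and Section~\ref{counting} contains the
counting estimate. The lower bound is proved in Section~\ref{lower}.
Section~\ref{whitney} gives the two estimates on Whitney rectangles, from which
Section~\ref{upper} derives the upper bound and Theorem~\ref{main}.

\section{Preliminaries}\label{prelim}

\subsection{Spaces of homogeneous type}
Throughout, $\rho$ is a quasi-metric on $X$ with quasi-triangle constant $A_0$,
and $\mu$ is a Borel measure for which balls are measurable and
$V(x,r):=\mu(B(x,r))$ satisfies $0<V(x,2r)\lesssim V(x,r)<\infty$. Locally
integrable means integrable on balls. The topology is metrisable \cite{MS}, so
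bounded measurable sets can be approximated in measure by closed subsets. The
uncentred maximal operator $M$ is bounded on $L^r(\mu)$ for $r>1$, and
Lebesgue's differentiation theorem holds \cite{CW}. The space has
\emph{geometric dimension} $\Delta$ if a ball of radius $R$ contains
$O((R/r)^\Delta)$ mutually $r$-separated points whenever $r\leq R$.

Implicit constants may depend on the space, the dyadic system, $T$, the
exponents, and the size and $A_2$ constant of $W$, but never on $b$. For a
subset $E$ of $X$ or of $X\times X$, we write $\ave{f}_E$ for the average of
$f$ over $E$, and $\ave{f}_{r,E}:=\ave{|f|^r}_E^{1/r}$.

\begin{definition}
A \emph{dyadic system} $\D=\bigcup_{k\in\mathbb Z}\D_k$ consists of measurable
partitions $\D_k$ of $X$, each refining the previous one, such that every
$Q\in\D_k$ satisfies
\[
 B(z_Q,c_0\ell(Q))\subseteq Q\subseteq B_Q:=B(z_Q,C_0\ell(Q)),
 \qquad \ell(Q):=\delta^k,
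\]
for some $z_Q\in X$ and fixed $\delta\in(0,1)$ and $c_0,C_0>0$. The
\emph{oscillation norm} of $b$ is
\[
 \|b\|_{\Osc^{p,q}}:=\|(m_Q)_{Q\in\D}\|_{\ell^{p,q}},\qquad
 m_Q:=\inf_{c\in\CC}\ave{|b-c|}_{B_Q}.
\]
\end{definition}

Cubes carry their level, and $Q^{(h)}$ is the ancestor $h$ levels above $Q$. We
follow the usual convention that the expansion factor $C_0$ in the oscillation
norm is large (see \cite[Section~3]{HytOsc} and Remark~\ref{conventions}). All
we need is that, for some $\kappa>0$,
\begin{equation}\label{eq:margin}
 B(x,\kappa\ell(Q))\subseteq B_Q\qquad\text{for all }x\in Q\in\D.
\end{equation}
We also put $B_Q^*:=B(z_Q,C_1\ell(Q))$, where $C_1\geq C_0$ is a constant large
enough for the inclusions in Lemma~\ref{testing} and \eqref{eq:rect}. Note that
$\mu(B_Q^*)\sim\mu(Q)$.

The non-degeneracy in Theorem~\ref{main} includes the requirement that, for all
$x\in X$ and $r>0$, some $y$ has $\rho(x,y)\sim r$. We assume this from now on.
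As noted in \cite{HW}, it implies reverse doubling. Indeed, if
$2A_0r\leq\rho(x,y)\lesssim r$, then $B(x,r)$ and $B(y,r)$ are disjoint balls
of comparable measure inside some $B(x,Cr)$. Thus $V(x,Cr)\geq(1+c)V(x,r)$ with
$c>0$, and iteration gives $d>0$ such that
\begin{equation}\label{eq:RD}
 \mu(P)\lesssim\delta^{jd}\mu(Q)\qquad
 \text{for all } j\geq0\text{ and }P\in\D_j(Q),
\end{equation}
where $\D_j(Q):=\{P\in\D:\ell(P)=\delta^j\ell(Q),\ P\cap B_Q^*\neq\varnothing\}$.

The next lemma is a John--Nirenberg property; compare
\cite[Proposition~11.3]{Hyto}.

\begin{lemma}\label{JN}
Let $p\in(0,\infty)$, $q\in(0,\infty]$ and $r\in[1,\infty)$. The numbers
$\omega_Q:=\inf_c\ave{b-c}_{r,B_Q^*}$ satisfy
$\|\omega\|_{\ell^{p,q}}\lesssim\|b\|_{\Osc^{p,q}}$.
\end{lemma}

\begin{proof}
Since $\omega_Q$ increases with $r$, we may assume that $r>p$. By
\eqref{eq:margin}, there is a fixed $h$ such that $B:=B_{Q^{(h)}}$ contains all
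cubes of $\D_0(Q)$. For $x\in B_Q^*$, let $P_j\in\D_j(Q)$ be the cube containing
$x$. By doubling,
\[
 |\ave{b}_{P_0}-\ave{b}_B|\lesssim m_{Q^{(h)}},\qquad
 |\ave{b}_{P_{j+1}}-\ave{b}_{P_j}|\lesssim m_{P_j}.
\]
Hence $|b(x)-\ave{b}_B|\lesssim m_{Q^{(h)}}+\sum_{j\geq0}m_{P_j}$ at every
Lebesgue point $x\in B_Q^*$. Minkowski's inequality and \eqref{eq:RD} give
\[
 \omega_Q\lesssim m_{Q^{(h)}}+\sum_{j\geq0}\delta^{jd/r}
 \Big(\sum_{P\in\D_j(Q)}m_P^r\Big)^{1/r}=:(Sm)_Q.
\]
A given cube equals $Q^{(h)}$, or belongs to $\D_j(Q)$, for boundedly many $Q$,
uniformly in $j$. For $0<a\leq r$ we have
$\|\cdot\|_{\ell^r}\leq\|\cdot\|_{\ell^a}$, so the $j$th term of the series has
$\ell^a(\D)$ norm $\lesssim\delta^{jd/r}\|m\|_{\ell^a}$. The sublinear operator
$S$ is therefore bounded on $\ell^a$ for all $a\in(0,r]$. By the Marcinkiewicz
theorem \cite[Theorem~1.4.19]{Gra}, it is bounded on $\ell^{p,q}$.
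\end{proof}

\begin{remark}\label{conventions}
(a) Condition \eqref{eq:margin} is not written out in \cite{HQ}, but
\eqref{eq:upper} needs some such convention. Take the standard dyadic intervals
of $\R$ with $C_0=\frac35$. Let $z_Q$ be the midpoint, except that
$z_Q=-\frac35 2^{-k}$ for $Q=[-2^{-k},0)$ and
$z_Q=(\frac35-10^{-1-|k|})2^{-k}$ for $Q=[0,2^{-k})$. Then $b=1_{[0,\infty)}$
has $m\in\ell^{p,q}$ for all $p,q$. Its commutator with the Hilbert transform
is non-zero and dilation invariant, hence not compact.

(b) By \eqref{eq:RD}, one set can occur at only boundedly many levels. Keeping
a single copy of each set gives an equivalent oscillation norm. Indeed, for a
fixed large $h$, \eqref{eq:margin} shows that $m_Q\lesssim m_{Q'}$ for every
copy $Q'$ of $Q^{(h)}$, and each $Q'$ arises from boundedly many $Q$.
\end{remark}

\subsection{Singular integral operators}
Let $V(x,y):=V(x,\rho(x,y))$. An operator $T\in\mathscr L(L^2(\mu))$ has kernel
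$K$ if $Tf(x)=\int K(x,y)f(y)\,d\mu(y)$ for almost every $x$ outside the
support of $f$. It acts on $\CC^N$-valued functions componentwise.

\begin{definition}
We call $K$ a \emph{Calder\'on--Zygmund kernel with parameter} $\eta$ if
\begin{gather}
 |K(x,y)|\lesssim\frac1{V(x,y)},\label{eq:size}\\
 |K(x,y)-K(x',y)|+|K(y,x)-K(y,x')|
 \lesssim\Big(\frac{\rho(x,x')}{\rho(x,y)}\Big)^\eta\frac1{V(x,y)},
 \label{eq:smooth}
\end{gather}
the latter for $\rho(x,x')\ll\rho(x,y)$. It is \emph{non-degenerate} if, for
all $x\in X$ and $r>0$, some $y$ with $\rho(x,y)\sim r$ satisfies
$|K(x,y)|+|K(y,x)|\gtrsim1/V(x,y)$.
\end{definition}

A \emph{test function} is a bounded measurable function that vanishes outside a
bounded set on which $b$ is bounded. For such $f$, both $f$ and $bf$ are in
$L^2(\mu)$, so $[b,T]f$ is defined almost everywhere. By truncation, test
functions are dense in the weighted spaces below, and an estimate for $[b,T]$
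on such a space refers to its extension from test functions. We write
$\langle f,g\rangle:=\int g^*f\,d\mu$, where $^*$ is the conjugate transpose.

\begin{lemma}\label{kernel}
For test functions $f$ and $g$, the identity
\[
 \langle[b,T]f,g\rangle
 =\iint(b(x)-b(y))K(x,y)\,g(x)^*f(y)\,d\mu(y)\,d\mu(x)
\]
holds whenever the integral converges absolutely.
\end{lemma}

\begin{proof}
Let $\Lambda(f,g)$ be the difference of the two sides. If $E$ and $F$ are
disjoint closed sets, then $\Lambda(1_Ef,1_Fg)=0$ by the definition of the
kernel. Approximating from inside, we get the same for all disjoint measurable
$E$ and $F$.

Given $\varepsilon>0$, split $\{|f|+|g|>0\}$ into finitely many sets $E_i$ such
that $|b-c_i|\leq\varepsilon$ on $E_i$ for some constants $c_i$. Then
$\Lambda(f,g)=\sum_i\Lambda(1_{E_i}f,1_{E_i}g)$. Since $[b,T]=[b-c_i,T]$,
\[
 \sum_i|\langle[b,T]1_{E_i}f,1_{E_i}g\rangle|
 \leq2\varepsilon\|T\|\,\|f\|_2\|g\|_2.
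\]
The corresponding integrals only involve points with
$0<|b(x)-b(y)|\leq2\varepsilon$, so their sum tends to zero with $\varepsilon$
by dominated convergence.
\end{proof}

\subsection{Schatten--Lorentz classes}
For a countable family $a$ of non-negative numbers, let $(a_j^*)_{j\geq1}$ be
its non-increasing rearrangement. Then
\[
 \|a\|_{\ell^{p,q}}:=\|(j^{1/p-1/q}a_j^*)_{j\geq1}\|_{\ell^q}
 \sim\|(2^{i/p}a^*_{2^i})_{i\geq0}\|_{\ell^q}.
\]
A compact operator $U$ on a Hilbert space has singular values
$s_n(U):=\inf\{\|U-F\|:\operatorname{rank}F<n\}$, and
$\|U\|_{S^{p,q}}:=\|(s_n(U))\|_{\ell^{p,q}}$. For non-compact operators this
norm is infinite. We denote by $|A|$ the Hilbert--Schmidt norm of a matrix $A$.
An integral operator $U$ on $L^2(\mu;\CC^N)$ with matrix kernel $u$ satisfies
\begin{equation}\label{eq:HS}
 n\,s_n(U)^2\leq\|U\|_{S^2}^2=\iint|u|^2\,d\mu\,d\mu.
\end{equation}

For $\alpha>0$ and a non-increasing sequence $a\geq0$, define the Hardy
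operator
\[
 H_\alpha a(n):=\sum_{j\geq1}\min\Big\{1,\frac jn\Big\}^\alpha\frac{a_j}j.
\]
Keeping only its first $j$ terms and using monotonicity, we see that
\begin{equation}\label{eq:single}
 (j/n)^\alpha a_j\lesssim H_\alpha a(n),\qquad j\leq n.
\end{equation}

\begin{lemma}[Hardy's inequality]\label{hardy}
If $1/\alpha<p<\infty$ and $0<q\leq\infty$, then
$\|H_\alpha a\|_{\ell^{p,q}}\lesssim\|a\|_{\ell^{p,q}}$.
\end{lemma}

\begin{proof}
The sequence $H_\alpha a$ is non-increasing. Grouping the terms dyadically and
setting $\varepsilon:=\min\{1/p,\alpha-1/p\}$, we get
\[
 2^{k/p}H_\alpha a(2^k)\lesssim\sum_{i\geq0}2^{-\varepsilon|k-i|}\,2^{i/p}a_{2^i}.
\]
Convolution with $(2^{-\varepsilon|i|})_i$ is bounded on $\ell^q$.
\end{proof}

\subsection{Matrix weights}
A \emph{matrix $A_2$ weight} is an almost everywhere positive definite function
$W:X\to\mathbb M_N(\CC)$ such that $W^{\pm1}$ are locally integrable and
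\[
 [W]_{A_2}:=\sup_{B\text{ ball}}
 \big\|\ave{W}_B^{1/2}\ave{W^{-1}}_B^{1/2}\big\|_{\mathrm{op}}^2<\infty.
\]
The space $L^2(W)$ is normed by $\|W^{1/2}f\|_{L^2(\mu;\CC^N)}$. A scalar
weight $w\in A_2$ satisfies the reverse H\"older inequality
$\ave{w}_{1+\varepsilon,B}\leq C\ave{w}_B$, with $\varepsilon>0$ and $C$
depending only on the space and $[w]_{A_2}$; this is \cite[Theorem~1.1]{HPR}
together with the doubling property of $w\,d\mu$. The following standard
consequence (compare \cite{CG,TV}) is all that we need about $W$.

\begin{lemma}\label{weight}
For each non-zero $v\in\CC^N$, the scalar weight $w:=v^*Wv$ satisfies
$[w]_{A_2}\leq[W]_{A_2}$. Moreover, there is $t_0>2$ such that, for all balls
$B$,
\begin{equation}\label{eq:weight}
 \big\langle W^{1/2}(x)W^{-1/2}(y)\big\rangle_{t_0,B\times B}\lesssim1.
\end{equation}
\end{lemma}

\begin{proof}
With $e:=\ave{W}_Bv$, the Cauchy--Schwarz inequality gives
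$\ave{w}_B^2=|e^*v|^2\leq w(x)\,e^*W^{-1}(x)e$. Dividing by $w(x)$ and
averaging, we obtain the first claim:
\[
 \ave{w}_B^2\ave{w^{-1}}_B\leq|\ave{W^{-1}}_B^{1/2}e|^2\leq[W]_{A_2}\ave{w}_B.
\]
The same applies to $W^{-1}$. The scalar reverse H\"older inequality, used
column by column, now yields $t_0>2$ with
$\ave{W^{\pm1/2}A}_{t_0,B}\lesssim|\ave{W^{\pm1}}_B^{1/2}A|$ for all constant
matrices $A$. Apply this first in $x$ and then, after taking adjoints, in $y$.
The left side of \eqref{eq:weight} is at most a constant times
\[
 \big\langle W^{-1/2}\ave{W}_B^{1/2}\big\rangle_{t_0,B}
 \lesssim\big|\ave{W^{-1}}_B^{1/2}\ave{W}_B^{1/2}\big|\lesssim1.\qedhere
\]
\end{proof}

\section{A counting estimate for dyadic cubes}\label{counting}

The lemma of this section controls the overlap of different scales in both
halves of Theorem~\ref{main}.

\begin{lemma}\label{count}
Let $\gamma\in[1,2)$, let $f_1,g_1,\dots,f_n,g_n\in L^2(\mu;\CC^N)$, and put
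\[
 \sigma_Q:=\mu(Q)\sum_{i=1}^n\ave{f_i}_{\gamma,B_Q^*}\ave{g_i}_{\gamma,B_Q^*}.
\]
Then $\sigma_j^*\lesssim j^{-1}\sum_{i=1}^n\|f_i\|_2\|g_i\|_2$ for all
$j\geq1$, uniformly in $n$.
\end{lemma}

\begin{proof}
Let $\Phi:=\sum_i(M|f_i|^\gamma)^{1/\gamma}(M|g_i|^\gamma)^{1/\gamma}$. Then
$\sigma_Q\leq\mu(Q)\Phi(x)$ for $x\in Q$, and
$\|\Phi\|_1\lesssim\sum_i\|f_i\|_2\|g_i\|_2$ because $M$ is bounded on
$L^{2/\gamma}$.

Suppose that $\mathscr F$ consists of $j$ cubes with
$\sigma_Q\geq\varepsilon>0$. For a point $x$ of their union, let $Q_x$ be the
cube of $\mathscr F$ of least side length that contains $x$. The other cubes of
$\mathscr F$ containing $x$ are ancestors of $Q_x$, so \eqref{eq:RD} gives
\[
 \sum_{Q\in\mathscr F}\frac{1_Q(x)}{\mu(Q)}
 \lesssim\frac1{\mu(Q_x)}\leq\frac{\Phi(x)}\varepsilon.
\]
Integrating, we find that $j\varepsilon\lesssim\|\Phi\|_1$.
\end{proof}

\section{The lower bound for Calder\'on--Zygmund commutators}\label{lower}

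We first detect each oscillation $m_Q$ by a single pair of test functions.
Lemma~\ref{count}, applied to the singular vectors of the commutator, then
limits the number of cubes with large $m_Q$.

\begin{lemma}\label{testing}
For each $Q\in\D$ there are scalar test functions $f_Q,g_Q$ with
$|f_Q|,|g_Q|\leq1_{B_Q^*}$ and
$\mu(Q)\,m_Q\lesssim|\langle[b,T]f_Q,g_Q\rangle|$.
\end{lemma}

\begin{proof}
Write $B_Q=B(z,r)$, and let $A$ be large. Non-degeneracy provides $z'$ with
$\rho(z,z')\sim Ar$ such that one of $K(z,z')$ and $K(z',z)$, call it $K_0$,
satisfies $|K_0|\gtrsim1/V(z,Ar)$. Let $(B_1,B_2)$ be $(B_Q,B(z',r))$ in the
first case and $(B(z',r),B_Q)$ in the second. By \eqref{eq:smooth} in each
variable and doubling, $|K-K_0|\lesssim A^{-\eta}|K_0|$ on $B_1\times B_2$,
with a constant independent of $A$. We fix $A$ so that
\begin{equation}\label{eq:flat}
 |K-K_0|\leq\tfrac16|K_0|\qquad\text{on }B_1\times B_2.
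\end{equation}
Then $B_1\cup B_2\subseteq B_Q^*$ and
$\mu(B_1)\sim\mu(B_2)\sim|K_0|^{-1}\sim\mu(Q)$.

Put $\beta(x,y):=b(x)-b(y)$, $b_i:=\ave{b}_{B_i}$ and
$\Omega:=\ave{|\beta|}_{B_1\times B_2}$, so that $m_Q\leq\Omega$. Writing
$\beta(x,y)=(b(x)-b_2)+(b_2-b_1)+(b_1-b(y))$, we see that
\[
 \Omega\leq2\ave{|b-b_2|}_{B_1}+\ave{|b_1-b|}_{B_2}.
\]
One of the two averages on the right is thus at least $\Omega/3$. Each has the
form $\ave{\beta(x,y)f(y)\overline{g(x)}}_{B_1\times B_2}$: take
$f=1_{B_2}$ and $g=1_{B_1}\operatorname{sgn}(b-b_2)$ for the first, and
$\bar f=1_{B_2}\operatorname{sgn}(b_1-b)$ and $g=1_{B_1}$ for the second. For
the pair belonging to the larger average, \eqref{eq:flat} gives
\[
 \big|\ave{\beta(x,y)K(x,y)f(y)\overline{g(x)}}_{B_1\times B_2}\big|
 \geq\big(\tfrac13-\tfrac16\big)|K_0|\,\Omega.
\]
Multiplying $f$ and $g$ by $1_{\{|b|\leq k\}}$ turns them into test functions.
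For large $k$ this loses at most a factor $2$, by dominated convergence.
Lemma~\ref{kernel} completes the proof.
\end{proof}

\begin{proposition}\label{lowerbound}
If $[b,T]$ is compact on $L^2(W)$, then
\[
 m_n^*\lesssim\frac1n\sum_{i=1}^ns_i([b,T]),\qquad n\geq1.
\]
\end{proposition}

\begin{proof}
Fix a unit vector $v$, and let $w:=v^*Wv\in A_2$. The map $f\mapsto fv$ embeds
$L^2(w)$ isometrically into $L^2(W)$ and intertwines the commutators on the two
spaces. Hence $U:=w^{1/2}[b,T]w^{-1/2}$ is compact on $L^2(\mu)$, and
$s_i:=s_i(U)\leq s_i([b,T])$. The Schmidt decomposition gives unit vectors
$\phi_i,\psi_i$ with
\[
 U=\sum_{i=1}^ns_i\langle\,\cdot\,,\phi_i\rangle\psi_i+U',\qquad\|U'\|\leq s_n.
\]
We insert this into the bound
$\mu(Q)m_Q\lesssim|\langle U(w^{1/2}f_Q),w^{-1/2}g_Q\rangle|$ of
Lemma~\ref{testing}. Lemma~\ref{weight}, applied to $w$, gives
$\ave{w^{1/2}}_{t_0,B_Q^*}\ave{w^{-1/2}}_{t_0,B_Q^*}\lesssim1$ for some
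$t_0>2$. By H\"older's inequality, therefore,
\[
 m_Q\lesssim\mu(Q)\sum_{i=1}^ns_i\ave{\phi_i}_{t_0',B_Q^*}\ave{\psi_i}_{t_0',B_Q^*}+s_n.
\]
Since $t_0'<2$, Lemma~\ref{count} yields
$m_n^*\lesssim n^{-1}\sum_{i\leq n}s_i+s_n\leq2n^{-1}\sum_{i\leq n}s_i$.
\end{proof}

\section{Commutators on Whitney rectangles}\label{whitney}

In this section and the next, $b\in\Osc^{p,q}$ for some $p\in(0,\infty)$ and
$q\in(0,\infty]$, and $b$ is not almost everywhere constant. The expected
kernel of $W^{1/2}[b,T]W^{-1/2}$ is
\[
 u:=KG,\qquad G(x,y):=(b(x)-b(y))\,W^{1/2}(x)W^{-1/2}(y).
\]
With $t_0$ from Lemma~\ref{weight}, fix $t\in(2,t_0)$ and put
\[
 \lambda_Q:=\ave{G}_{t,B_Q^*\times B_Q^*}.
\]
If $1/r=1/t-1/t_0$, then H\"older's inequality and \eqref{eq:weight} give
$\lambda_Q\lesssim\inf_c\ave{b-c}_{r,B_Q^*}$. Hence, by Lemma~\ref{JN},
\begin{equation}\label{eq:lambda}
 \|\lambda\|_{\ell^{p,q}}\lesssim\|b\|_{\Osc^{p,q}}.
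\end{equation}

For $Q\in\D_k$, let $\mathcal N(Q)$ be the union of the cubes of $\D_k$ at
distance less than $\ell(Q)$ from $Q$. Then
$\mathcal N(Q)\subseteq\mathcal N(Q^{(1)})$, and we define the \emph{Whitney
rectangle}
\[
 E_Q:=Q\times\big(\mathcal N(Q^{(1)})\setminus\mathcal N(Q)\big).
\]
As $Q$ runs through the cubes containing a point $x$, the nested sets
$\mathcal N(Q)$ have union $X$ and intersection $\{x\}$. So the rectangles
$E_Q$ partition the complement of the diagonal in $X\times X$. On $E_Q$ we have
$\ell(Q)\leq\rho(x,y)\lesssim\ell(Q)$, whence
\begin{equation}\label{eq:rect}
 E_Q\subseteq B_Q^*\times B_Q^*,\qquad |K|\lesssim\mu(Q)^{-1}\text{ on }E_Q.
\end{equation}

Our first estimate concerns a single rectangle.

\begin{lemma}\label{approx}
For every $Q\in\D$ and $\nu\geq1$, there is a kernel $u_{Q,\nu}$ that vanishes
outside $E_Q$, defines an operator of rank $\lesssim\nu$, and satisfies
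\[
 \|1_{E_Q}u-u_{Q,\nu}\|_{L^2(\mu\times\mu)}\lesssim\nu^{-\eta/\Delta}\lambda_Q.
\]
\end{lemma}

\begin{proof}
Choose $i\geq0$ with $\delta^{-i\Delta}\leq\nu<\delta^{-(i+1)\Delta}$, and let
$P$ run through the subcubes of $Q$ with $\ell(P)=\delta^i\ell(Q)$. Their
centres are $c_0\ell(P)$-separated, so there are $O(\nu)$ of them. Put
\[
 u_{Q,\nu}(x,y):=1_{E_Q}(x,y)\sum_P1_P(x)K(z_P,y)\,G(x,y).
\]
Since $E_Q$ is a product set, the range of the associated operator lies in the
span of the columns of $1_PW^{1/2}$ and $1_PbW^{1/2}$. Its rank is thus
$O(\nu)$.

For $(x,y)\in E_Q$ with $x\in P$, we have
$|K(x,y)-K(z_P,y)|\lesssim\delta^{i\eta}/\mu(Q)$. This follows from
\eqref{eq:smooth} when $i$ exceeds a fixed constant, and from \eqref{eq:rect}
otherwise. The $L^2$ norm of the error is therefore
$\lesssim\delta^{i\eta}\ave{G}_{2,B_Q^*\times B_Q^*}
\lesssim\nu^{-\eta/\Delta}\lambda_Q$.
\end{proof}

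Our second estimate concerns all but finitely many rectangles. Since $b$ is not
constant, infinitely many $\lambda_Q$ are positive. By \eqref{eq:lambda} we can
list the corresponding cubes as $Q_1,Q_2,\dots$ so that
$\lambda_j:=\lambda_{Q_j}$ is non-increasing, and then $\lambda_j=O(j^{-1/p})$.
On the other rectangles $u=0$ almost everywhere. Let
\[
 u_n:=\sum_{j>n}1_{E_{Q_j}}u,\qquad n\geq0,
\]
so that $u_0=u$ almost everywhere.

\begin{proposition}\label{tail}
Each $u_n$ defines a compact operator $U_n$ on $L^2(\mu;\CC^N)$, whose
sesquilinear form is an absolutely convergent integral. Moreover,
\[
 \|U_0\|\lesssim\sum_{j\geq1}\frac{\lambda_j}j,\qquad
 s_n(U_n)\lesssim\lambda_n+\sum_{j>n}\frac{\lambda_j}j\quad(n\geq1).
\]
\end{proposition}

\begin{proof}
Let $(f_i)_{i=1}^k$ and $(g_i)_{i=1}^k$ be orthonormal systems in
$L^2(\mu;\CC^N)$, and set
\[
 R(x,y):=\sum_{i=1}^kg_i(x)f_i(y)^*,\qquad
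 \tau_Q:=\mu(Q)\ave{1_{E_Q}R}_{t',B_Q^*\times B_Q^*}.
\]
By \eqref{eq:rect} and H\"older's inequality,
$\iint_{E_Q}|u||R|\lesssim\lambda_Q\tau_Q$.

We bound $\tau$ in two ways. Since $t'<2$, we have
$\tau_Q\leq\|1_{E_Q}R\|_2$. The rectangles are disjoint, so
$\sum_Q\tau_Q^2\leq\|R\|_2^2=k$, and hence $\tau_j^*\leq(k/j)^{1/2}$. On the
other hand, Minkowski's inequality gives
$\tau_Q\leq\mu(Q)\sum_i\ave{f_i}_{t',B_Q^*}\ave{g_i}_{t',B_Q^*}$, so that
$\tau_j^*\lesssim k/j$ by Lemma~\ref{count}. The rearrangement inequality now
shows that
\begin{equation}\label{eq:key}
 \iint|u_n||R|\,d\mu\,d\mu
 \lesssim\sum_{j\geq1}\lambda_{n+j}\tau_j^*
 \lesssim\sum_{j\geq1}\lambda_{n+j}\min\Big\{\Big(\frac kj\Big)^{1/2},\frac kj\Big\}.
\end{equation}

For $k=1$ we have $|R(x,y)|=|g_1(x)||f_1(y)|$. Thus \eqref{eq:key} gives the
absolute convergence and the bound $\|U_n\|\lesssim\sum_j\lambda_{n+j}/j$,
which is finite and tends to zero as $n\to\infty$. Each piece $1_{E_Q}u$ is
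square integrable, so every $U_n$ is a norm limit of Hilbert--Schmidt
operators, and is compact.

Finally, take $k=n$, and let $f_i,g_i$ be singular vectors of $U_n$ for its $n$
largest singular values. Then
\[
 n\,s_n(U_n)\leq\sum_{i=1}^n\langle U_nf_i,g_i\rangle
 =\iint\operatorname{tr}(u_nR^*)\,d\mu\,d\mu\leq\iint|u_n||R|\,d\mu\,d\mu.
\]
In the last sum of \eqref{eq:key}, the terms with $j\leq n$ contribute at most
$2n\lambda_n$, and the others at most $n\sum_{j>n}\lambda_j/j$.
\end{proof}

\section{The upper bound for Calder\'on--Zygmund commutators}\label{upper}

It remains to distribute a total rank $O(n)$ among the first $n$ rectangles. We
keep the notation of Section~\ref{whitney}.

\begin{proposition}\label{upperbound}
The commutator $[b,T]$ is compact on $L^2(W)$. For
$\frac12\leq\alpha<\frac12+\frac\eta\Delta$, its singular values satisfy
\[
 s_k([b,T])\lesssim H_\alpha\lambda(k),\qquad k\geq1.
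\]
\end{proposition}

\begin{proof}
For test functions $f$ and $g$, the absolutely convergent integral
$\langle U_0W^{1/2}f,W^{-1/2}g\rangle$ is the one in Lemma~\ref{kernel}. Hence
$[b,T]f=W^{-1/2}U_0W^{1/2}f$, and $[b,T]$ extends to an operator on $L^2(W)$
that is unitarily equivalent to $U_0$.

Write $\alpha=\frac12+\theta\frac\eta\Delta$ with $\theta\in[0,1)$, and fix
$n\geq1$. For $j\leq n$, apply Lemma~\ref{approx} to $Q_j$ with
$\nu_j:=(n/j)^\theta$, and let $F$ be the sum of the resulting operators. Since
$\sum_{j\leq n}\nu_j\lesssim n$, the rank of $F$ is at most $Ln$ for an integer
$L$ independent of $n$. The kernel of $D:=U_0-U_n-F$ is the sum of the $n$
approximation errors, which live on disjoint rectangles. By \eqref{eq:HS} and
\eqref{eq:single},
\[
 s_n(D)^2\lesssim\frac1n\sum_{j\leq n}\nu_j^{-2\eta/\Delta}\lambda_j^2
 =\sum_{j\leq n}\Big(\frac jn\Big)^{2\alpha}\frac{\lambda_j^2}j
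 \lesssim H_\alpha\lambda(n)^2.
\]
Proposition~\ref{tail} and \eqref{eq:single} also give
$s_n(U_n)\lesssim H_\alpha\lambda(n)$. As $U_0=F+D+U_n$, it follows that
\[
 s_{(L+2)n}(U_0)\leq s_n(D)+s_n(U_n)\lesssim H_\alpha\lambda(n).
\]

For $k\geq L+2$, we use this with $n=\lfloor k/(L+2)\rfloor$. For smaller $k$,
we use $\|U_0\|\lesssim H_\alpha\lambda(1)$. The claim follows in both cases,
because $H_\alpha\lambda(n)\leq(k/n)^\alpha H_\alpha\lambda(k)$ for $n\leq k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that $p>1$ and $[b,T]\in S^{p,q}(L^2(W))$, and let $s$ be its sequence
of singular values. Proposition~\ref{lowerbound} gives $m_n^*\lesssim H_1s(n)$,
and Lemma~\ref{hardy} yields \eqref{eq:lower}.

Suppose next that $\frac1p<\frac12+\frac\eta\Delta$ and $b\in\Osc^{p,q}$. If
$b$ is constant, then $[b,T]=0$. Otherwise, choose $\alpha>1/p$ in the range of
Proposition~\ref{upperbound}. That proposition, Lemma~\ref{hardy} and
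\eqref{eq:lambda} give
\[
 \|[b,T]\|_{S^{p,q}(L^2(W))}\lesssim\|H_\alpha\lambda\|_{\ell^{p,q}}
 \lesssim\|\lambda\|_{\ell^{p,q}}\lesssim\|b\|_{\Osc^{p,q}},
\]
which is \eqref{eq:upper}.
\end{proof}

\begin{remark}
The proof of \eqref{eq:upper} uses non-degeneracy only through the property
\eqref{eq:RD} of the space, and \eqref{eq:smooth} only in the first variable of
$K$. For $p>2$ it needs no smoothness at all, since one can take
$\alpha=\frac12$ and $\nu_j=1$.
\end{remark}

\section{Declarations}

\subsection*{AI declaration} This article, including its proofs, was written by
an AI model.

\end{document}
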